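# Spectral curves of the Weyl algebra are dense in moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the first Weyl algebra has maximal commutative subalgebras whose spectral curves are smooth and Brill–Noether general, in every genus. The normalizations of its spectral curves are dense in $M_{g,1}$ for every $g$. For $g\le4$, a general pointed curve is itself a spectral curve, in infinitely many inequivalent ways.

## 1. Introduction

Let $A_1=\mathbb C[x][\partial_x]$. A commutative subalgebra of $A_1$ other than $\mathbb C$ is the coordinate ring of an affine curve with one place at infinity, its *spectral curve*. Its *rank* is the gcd of the orders of its elements. Which curves occur? This existence question is discussed, for example, in [GZ].

The best previous results known to me are the following.

- Dixmier [Di] found examples of genus one, and Mironov–Zheglov [MZ] realized every elliptic curve with infinitely many $\operatorname{Aut}(A_1)$-orbits.
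- Mironov [Mi] realized special hyperelliptic curves of every genus in rank two. Mokhov [Mo] extended this to every rank $\ge2$. Rank one forces genus zero [ML].
- Davletshina–Mironov [DM] realized a general curve of genus two, marked at a Weierstrass point, with infinitely many orbits.
- Allowing rational coefficients, Oganesyan [Og] realized every curve of genus two and a family of hyperelliptic curves of genus three.

All these curves have gonality at most two. To my knowledge it was open whether any curve of larger gonality occurs. We prove that the gonality is unbounded and, more strongly, that the birational types of spectral curves satisfy no nontrivial closed condition.

**Theorem 1.** For every $g\ge1$ there is a smooth Brill–Noether general curve $C$ of genus $g$, with a point $p$, such that $\mathcal O(C\setminus p)$ is isomorphic to a maximal commutative subalgebra of $A_1$ of rank two. In particular, $C$ has gonality $\lfloor (g+3)/2\rfloor$.

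**Theorem 2.** Let $g\ge1$. The pointed curves $(C,p)$ for which $\mathcal O(C\setminus p)$ is the normalization of a maximal commutative subalgebra of $A_1$ of rank two are dense in $M_{g,1}$, in the classical topology. Hence the curves whose function fields embed in the Weyl skew field are dense in $M_g$.

**Theorem 3.** Let $1\le g\le4$. For all $(C,p)$ in a nonempty Zariski open subset of $M_{g,1}$, the algebra $A_1$ contains infinitely many $\operatorname{Aut}(A_1)$-orbits of subalgebras isomorphic to $\mathcal O(C\setminus p)$.

I do not decide whether *every* curve occurs.

**Method.** Mironov's idea is to consider $(\partial_x^2+\alpha x^3+\cdots)^2+g(g+1)\alpha x$. The coefficient $g(g+1)$ makes a triangular recursion terminate, as it does for the Lamé operator. We make this analogy exact. We represent $A_1$ on Laurent series in a new variable $t$, so that the inner Schrödinger operator becomes a multiple of $\partial_t$ and $x$ becomes a noncommutative deformation of $\wp(t)$. Mironov's operator then takes the form $\partial_t^2-g(g+1)x$. We transport other elliptic finite-gap operators to $A_1$ in the same way.

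Describing operators by the Laurent series they preserve goes back to the trivial monodromy conditions of [DG]. The elliptic theory in §4 is due to Krichever [Kr], Treibich–Verdier [TV] and D'Hoker–Phong [DP].

## 2. A noncommutative Weierstrass function

Write $\partial=\partial_t$, $\theta=t\partial$ and $a\circ b=(ab+ba)/2$. Put
$$\deg(t^i\partial^j)=j-i,\qquad \nu(t^i\partial^j)=7j-6i .$$
Let $\Psi$ be the algebra of series $\sum_{i,j\in\mathbb Z}c_{ij}t^i\partial^j$ with only finitely many terms above any given value of $\nu$. It is complete for $\nu$, with commutative associated graded ring. Multiplication is homogeneous for $\deg$. The *top part* of an element is its component of highest degree.

Let $\mathcal D\subset\Psi$ be the subalgebra with $j\ge0$, and let $\mathcal D_n$ consist of its elements of degree $\le n$. Elements of $\mathcal D_n$ have the form $\sum_{m\le n}t^{-m}f_m(\theta)$ with polynomial $f_m$, so they act on $\mathbb C((t))$.

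Call an element of $\Psi$ *regular* if it contains no negative powers of $t$. An element of $\mathcal D$ is regular exactly when it preserves $\mathbb C[[t]]$. Let $\tau$ be the anti-involution $t\mapsto-t$, $\partial\mapsto\partial$.

Fix twelve parameters $r_{ij}$ and set
$$R=\sum_{2i+j\le5}r_{ij}\,X^i\circ H^j .$$

**Lemma 4.** There is a unique $X=t^{-2}+\xi$, with $\xi\in\mathcal D_1$ and $\nu(\xi)\le11$, such that
$$H=\partial,\qquad Y=[H,X],\qquad Y^2=4X^3+R.\tag{1}$$
This holds over any commutative $\mathbb C$-algebra, and the coefficients of $X$ are polynomials in the $r_{ij}$. Moreover $X^\tau=X$ and $\xi$ is regular.

*Proof.* For any such $\xi$, the error $Y^2-4X^3-R$ lies in $\mathcal D_5$ and has $\nu\le35$. Adding $t^i\partial^j$ to $\xi$ changes the error by $-4(i+3)t^{i-4}\partial^j$ plus terms of smaller $\nu$. Here $i\ge j-1\ge-1$, so $i+3\ne0$. Successive approximation gives existence, uniqueness and polynomial dependence.

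Uniqueness gives $X^\tau=X$. The only nonregular monomial in $\mathcal D_1$ is $t^{-1}$, and $\tau$-invariance excludes it. ∎

Let $E^+$ be the span of the elements $X^i\circ H^j$, and let $E^-=Y\circ E^+$. Then $\tau$ acts on $E^\pm$ by $\pm1$. Put
$$E=E(R)=E^+\oplus E^-,\qquad E_n=E\cap\mathcal D_n .$$
The elements $H,X,Y$ have degrees $1,2,3$. The top parts of the $X^i\circ H^j$ and $Y\circ(X^i\circ H^j)$ form a basis of the graded algebra
$$B=\mathbb C[t^{-2},t^{-3}][\partial],\qquad \dim B_n=n\quad(n\ge1).$$

**Lemma 5.** $E$ is an algebra. It has the basis $X^iY^eH^j$ with $e\in\{0,1\}$, and defining relations
$$[H,X]=Y,\quad [H,Y]=P,\quad [Y,X]=Q,\quad Y^2=4X^3+R,\tag{2}$$
where $P\in6X^2+E_3^+$ and $Q\in E_4^+$.

*Proof.* We show by induction on $d$ that every word of degree $\le n$ in $H,X,Y$ lies in $E_n+\mathcal D_{n-d}$. The case $d=0$ is trivial.

Taking commutators with (1) gives
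$$2Y\circ[Y,X]=[R,X],\qquad 2Y\circ([H,Y]-6X^2)=2[X,[Y,X]]+[H,R].\tag{3}$$
Both identities are odd under $\tau$. By induction, $[R,X]\in Y\circ E_4^++\mathcal D_{7-d}$. The operation $a\mapsto Y\circ a$ raises degree by exactly three, so
$$[Y,X]\in E_4^++\mathcal D_{4-d}.$$
The second identity then gives, in the same way,
$$[H,Y]-6X^2\in E_3^++\mathcal D_{3-d}.$$

The homogeneous relators $[H,X]-Y$, $[H,Y]-6X^2$, $[Y,X]$ and $Y^2-4X^3$ define $B$, because they reduce all words to ordered monomials. We have shown that a relator of degree $k$ evaluates into $E_{k-1}+\mathcal D_{k-1-d}$.

A word of degree $n$ is a combination of basis expressions and two-sided multiples of relators, all of degree $n$. By induction, the latter evaluate into $E_{n-1}+\mathcal D_{n-1-d}$. This proves the case $d+1$. Letting $d\to\infty$ proves the lemma. ∎

**The basic example.** Take
$$R_\gamma=-g_2X-g_3+2\gamma H .$$
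For $\gamma=0$ we get $X=\wp(t)$ and $E=\mathbb C[\wp,\wp'][\partial]$. In general (3) gives $[Y,X]=\gamma$. Thus for $\gamma\neq0$ we have $E(R_\gamma)\cong A_1$, via
$$X=x,\qquad Y=\gamma\partial_x,\qquad H=\frac{\gamma^2\partial_x^2-4x^3+g_2x+g_3}{2\gamma}.\tag{4}$$
Up to normalization, Mironov's operator is $H^2-g(g+1)X$.

## 3. Commutative subalgebras

Fix $N\ge1$ and $w=t^{-N}+w_1t^{-N+1}+\dots+w_N$. Put
$$V=t\,\mathbb C[[t]],\qquad W=\mathbb Cw\oplus V,\qquad O=O(R,w)=\{a\in E: aV\subset W\}.$$
Call an element of $\Psi$ *monic of degree $n$* if it has degree $n$ and $\nu$-leading term $\partial^n$.

**Proposition 6.** $O$ preserves $W$ and is a maximal commutative subalgebra of $E$. It has a basis $1,L_{N+1},L_{N+2},\dots$, where $L_n$ is monic of degree $n$ and depends polynomially on $(R,w)$.

*Proof.* Define
$$e_m=t^{-m}(\theta-1)\cdots(\theta-m)\quad(m>0),\qquad e_m=t^{-m}\quad(m\le0).$$
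Each $e_m$ preserves $V$ and sends $t^{-N}$ to a nonzero multiple of $t^{-N-m}$. Put $s=\theta/(\theta+N)$ and $K_0=s\partial s^{-1}$. For $m>0$,
$$K_0^m=e_m\,\frac{\theta+N}{\theta+N-m}.\tag{5}$$

*Step 1: the basis.* If $f$ is a monic polynomial of degree $m\ge1$, then $t^{-m}f(\theta)$ lies in $B$ exactly when the roots of $f$ sum to $m(m-1)/2$. Hence $e_m\notin B$, whereas $K_0^m\in B$ for $m>N$.

It follows that $t^{-m}f(\theta)\mapsto(f(1),\dots,f(m))$ is a bijection $B_m\to\mathbb C^m$. By triangularity, an element $a\in E_n/\mathbb C$ is uniquely and freely specified by the classes
$$at^j\in t^{j-n}\mathbb C[[t]]/V,\qquad 1\le j\le n .$$
For $n>N$, prescribe that $L_nt^{n-N}$ be a nonzero multiple of $w$ modulo $V$, and that $L_nt^j\in V$ for all other $j\ge1$. Scale $L_n$ so that its top part is $K_0^n$, and take its coefficient of $1$ to be zero. These elements and $1$ form a basis of $O$. They depend polynomially on $(R,w)$, since the diagonal blocks of the triangular system are constant.

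*Step 2: two vanishing statements.* Let $\operatorname{Tr}$ be the coefficient of $t^{-1}\partial^{-1}$. This is Adler's trace [Ad]; it is continuous and vanishes on commutators.

A monic $L$ of degree $n>0$ has a unique monic $n$-th root. It is obtained by iterating $K\mapsto K+\frac1n(L-K^n)\partial^{1-n}$, starting from $\partial$. So it lies in every closed subalgebra containing $L$ and $\partial^{\pm1}$. The same holds for $L^{-1}$.

We claim that $\operatorname{Tr}L^{d/n}=0$ for all $d\ge1$ in each of two cases.

(a) *$L\in E$.* Inspection of $B$ gives $E=[H,E]+\mathbb C[H]+X\mathbb C[H]$. Since $X-t^{-2}$ is regular, $\operatorname{Tr}$ vanishes on the closure of $\sum_{j\in\mathbb Z}E\partial^j$. This closure is a subalgebra, because $\partial^{-1}a=\sum_{r\ge0}(-1)^r(\operatorname{ad}\partial)^r(a)\,\partial^{-r-1}$.

(b) *$L\in\mathcal D$ and $LW\subset W$.* Choose $D_1=e_N+\sum_{0\le m<N}c_me_m$ with $D_1(1)\in\mathbb Cw$, and let $D_2=\partial-w'/w$. Then $D_1\mathbb C[[t]]\subset W$ and $D_2W\subset\mathbb C[[t]]$. Hence
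$$D_1^{-1}LD_1=(D_2D_1)^{-1}(D_2LD_1)$$
is regular. So are its fractional powers, which therefore have trace zero.

*Step 3: $O$ preserves $W$.* Let $L=L_n$ and suppose $Lw\notin W$. The top part of $L$ kills $t^{-N}$. So modulo $W$, the series $Lw$ begins with a nonzero multiple of $t^{-N-m}$, where $-N\le m<n$ and $m\ne0$.

By triangularity there is $e=ce_m+\sum_{-N\le j<m}c_je_j$, with $c\ne0$, such that $L'=L-e$ preserves $W$. Put $d=n-m$. The difference $L^{1/n}-L'^{1/n}$ has degree $1-d$, and its top part $\kappa$ satisfies
$$\sum_{i=0}^{n-1}K_0^i\kappa K_0^{n-1-i}=ce_m .$$
By Step 2,
$$0=\operatorname{Tr}(L^{d/n}-L'^{d/n})=d\operatorname{Tr}(\kappa K_0^{d-1})=\frac{cd}{n}\operatorname{Tr}(K_0^{-m}e_m).$$
On the other hand,
$$K_0^{-m}e_m=\frac{\theta+N-m}{\theta+N}\cdot\begin{cases}1,&m>0,\\ \theta(\theta+1)\cdots(\theta+|m|-1),&-N\le m<0.\end{cases}$$
This is a polynomial in $\theta$ plus a nonzero multiple of $(\theta+N)^{-1}$. Polynomials in $\theta$ have trace $0$, and $(\theta+N)^{-1}$ has trace $1$. This is a contradiction. So $O$ is the stabilizer of $W$ in $E$, and in particular an algebra.

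*Step 4: commutativity and maximality.* We have $\operatorname{gr}O\subset\mathbb C[K_0]$. If $O$ were noncommutative, the commutators with the smallest drop in degree would define a nonzero Poisson bracket on $\operatorname{gr}O$. It would extend to $\mathbb C(K_0)$, which has no nonzero Poisson bracket.

Suppose $a\in E$ commutes with $L_n$. Write its top part as $K_0^mr(\theta)$ with $r$ rational. Then $r(\theta-n)=r(\theta)$, so $r$ is constant. By (5), $m=0$ or $m>N$. Subtracting a multiple of $1$ or $L_m$ and using induction gives $a\in O$. ∎

Let $\Gamma(R,w)$ be Proj of the Rees algebra of $O$. It is an integral curve, obtained from $\operatorname{Spec}O$ by adding one smooth point $p$, with local parameter $L_{N+1}/L_{N+2}$. Degree equals pole order at $p$. The gaps are $1,\dots,N$, so the arithmetic genus is $N$.

The structure constants of $O$ are polynomial in $(R,w)$. Hence these pointed curves form a **flat projective family over $\mathbb C^{12}\times\mathbb C^N$**.

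Under (4), $L_n$ has order $2n$ in $\partial_x$. So for $\gamma\ne0$, the algebra $O(R_\gamma,w)$ is a maximal commutative subalgebra of $A_1$ of rank two.

## 4. The elliptic fibres and Theorem 1

Let $\Lambda$ be a lattice with invariants $g_2,g_3$ and Weierstrass functions $\wp,\zeta,\sigma$. Write $\zeta(t+\omega)=\zeta(t)+\eta_\omega$ for $\omega\in\Lambda$. Consider the ruled surface
$$S=(\mathbb C\times\mathbb P^1)\big/\big((\alpha,k)\sim(\alpha+\omega,k+\eta_\omega)\big).$$
It is the projectivization of the nonsplit extension of $\mathcal O$ by $\mathcal O$ on $\mathbb C/\Lambda$. Let $J=\{k=\infty\}$ and let $f$ be the fibre $\alpha=0$. Then $K_S=-2J$, and $J$ has trivial normal bundle.

The function
$$\psi(t;\alpha,k)=e^{kt}\sigma(\alpha-t)/\sigma(t)$$
is multiplied by $e^{k\omega-\alpha\eta_\omega}$ under $t\mapsto t+\omega$. By Legendre's relation, these multipliers identify $S\setminus J$ analytically with $\operatorname{Hom}(\Lambda,\mathbb C^*)$.

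Let $M_{\alpha,k}$ be the space of meromorphic functions with these multipliers and with poles only in $\Lambda$. By Riemann–Roch, the map
$$M_{\alpha,k}\longrightarrow\mathbb C((t))/t^{-1}\mathbb C[[t]]\quad\text{is onto, with kernel }\mathbb C\psi.\tag{6}$$

Put $\langle u,v\rangle=\operatorname{res}_0u(-t)v(t)\,dt$ and $F_w(\alpha,k)=\langle w,\psi\rangle$. This is a polynomial in $k$ with leading term $\pm\sigma(\alpha)k^N/N!$. It defines a curve $\Gamma_w\in|NJ+f|$.

We have $h^0(NJ+f)=N+1$, since the direct image on $\mathbb C/\Lambda$ is an iterated extension of $N+1$ line bundles of degree one. So the $\Gamma_w$ are exactly the members of $|NJ+f|$ that do not contain $J$.

Each $\Gamma_w$ meets $J$ only at $p=(0,\infty)$, transversally. Since $S\setminus J$ contains no compact curve, $\Gamma_w$ is integral. By adjunction its arithmetic genus is $N$.

**Lemma 7.** $(\Gamma(R_0,w),p)\cong(\Gamma_w,p)$.

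*Proof.* The adjoint of $a$ for $\langle\,,\rangle$ is $a^\tau$. So $O^\tau\cong O$ preserves
$$W^\perp=\{v\in t^{-1}\mathbb C[[t]]:\langle w,v\rangle=0\}.$$
It also preserves $M_{\alpha,k}$. By (6), $\psi$ is a common eigenfunction of $O^\tau$ at each point of $\Gamma_w\setminus p$.

The eigenvalue of $a$ is $(a\psi/\psi)(t_0)$ for general $t_0$, so it is a regular function on $\Gamma_w\setminus p$. If $a$ is monic of degree $n$, the eigenvalue is $k^n+O(k^{n-1})$ at $p$. We obtain an injection $O\to\mathcal O(\Gamma_w\setminus p)$ preserving pole orders. Both algebras have $N$ gaps, so it is bijective. ∎

**Proof of Theorem 1.** A general member of $|gJ+f|$ is smooth and Brill–Noether general, by Treibich [Tr] and Farkas–Tarasca [FT, §2]. Both conditions are open in our flat family. By Lemma 7 they hold for $\Gamma(R_\gamma,w)$ with $N=g$ and general $(\gamma,w)$. ∎

**Example.** With $H,X,Y\in A_1$ as in (4), put
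$$L=H^4-12XH^2-24YH-72X^2+c_1(H^3-6XH-6Y)+c_2(H^2-2X)+c_3H .$$
Here $\deg(X-t^{-2})\le-2$. One finds $Lt^j\in V$ for $j\ge2$, and
$$Lt\equiv-24t^{-3}+6c_1t^{-2}-2c_2t^{-1}+c_3\pmod V .$$
So for general parameters, the centralizer of this operator of order eight is the coordinate ring of a smooth plane quartic minus a point.

## 5. Proof of Theorem 2

The next lemma is due to Grushevsky and Krichever [GK]. We include a proof.

**Lemma 8.** As $\Lambda$, $N$ and $w$ vary, the normalizations of the $(\Gamma_w,p)$ that have genus $g$ are dense in $M_{g,1}$.

*Proof.* Let $\mathcal T$ be the Teichmüller space of pointed curves $(C,p)$ with a local coordinate $z$ modulo $z^3$. It is a connected complex manifold of dimension $3g$. Fix a basis $\omega_1,\omega_2$ of $\Lambda$. Let $\mathcal P\to\mathcal T$ parametrize pairs of differentials $\Omega_1,\Omega_2$, holomorphic off $p$, with principal parts $\omega_j\,d(1/z)$. Then $\dim\mathcal P=5g$.

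Suppose all periods of the $\Omega_j$ lie in $2\pi i\mathbb Z$. Exponentiate their primitives, normalized as $\omega_j/z+O(z)$. This gives a map $C\setminus p\to\operatorname{Hom}(\Lambda,\mathbb C^*)=S\setminus J$ with $k=1/z+O(z)$ and $\alpha=O(z)$. It extends to $\phi:C\to S$ with $\phi^*J=p$. So $\phi$ is birational onto its image. The image meets $J$ only at $(0,\infty)$, transversally, and is therefore some $\Gamma_w$.

A smooth $\Gamma_w$ with $N=g$ gives such a point of $\mathcal P$, with $z=1/k$. Near this point, the construction maps the fibre of the holomorphic period map $\mathcal P\to\mathbb C^{4g}$ injectively into $|gJ+f|$. The fibre therefore has dimension at most $g$, and the period map is open there.

Every point of $\mathcal T$ carries a unique pair $\Omega_1,\Omega_2$ with purely imaginary periods. Dividing the periods by $2\pi i$ gives a real analytic map $\Pi:\mathcal T\to\mathbb R^{4g}$. We have just shown that its image has interior. By Sard's theorem and analyticity, $\Pi$ is a submersion on a dense open set. So $\Pi^{-1}(\mathbb Q^{4g})$ is dense. At each of its points, the construction applies after $\Lambda$ is multiplied by a common denominator. ∎

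We use two standard facts.

1. In the smooth base of the semiuniversal deformation of a reduced plane curve singularity, the $\delta$-constant stratum has codimension $\delta$. Its tangent cone is supported on the image of the conductor ideal (Diaz–Harris [DH, §4]).
2. A $\delta$-constant family of reduced locally planar curves over a disc has a simultaneous normalization (Teissier; see [GLS, Ch. II, §2]).

Let $(C,p)$ be the normalization of some $\Gamma_{w_0}$, of genus $g$, and put $\delta=N-g$. By Lemma 8 it suffices to approximate $(C,p)$.

Consider the family $\Gamma(R_\gamma,w)$ near $(\gamma,w)=(0,w_0)\in\mathbb C^{N+1}$. Its central fibre has planar singularities. Let $Z$ be the germ of the locus where the geometric genus is $g$. It is the preimage of the product of the $\delta$-constant strata, so
$$\dim Z\ge N+1-\delta=g+1 .$$

Now let $\dot w$ lie in the tangent cone of $Z\cap\{\gamma=0\}$. It gives a section $F_{\dot w}$ of the normal bundle $\omega_{\Gamma_{w_0}}(2p)$, and this section determines $\dot w$. The section lies in the conductor by fact 1. It vanishes at $p$, because all the $\Gamma_w$ pass through $p$. So it belongs to $H^0(C,K_C+p)$, which has dimension $g$. Hence
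$$\dim\big(Z\cap\{\gamma=0\}\big)\le g .$$

Therefore $Z$ contains a holomorphic arc through $(0,w_0)$ on which $\gamma\ne0$ away from the origin. By fact 2, the pointed normalizations along this arc converge to $(C,p)$. For $\gamma\neq0$ they are normalizations of spectral curves of maximal commutative subalgebras of $A_1$ of rank two. ∎

## 6. The twelve-parameter family dominates $M_{g,1}$ for $g\le4$

**Proposition 9.** Let $1\le N=g\le4$. A general pointed curve of genus $g$ is isomorphic to some $(\Gamma(R,w),p)$ with $r_{05}=4$.

*Proof.* Rescaling $t$ multiplies $r_{05}$ by an arbitrary nonzero constant without changing the curve. So it suffices to show that the Kodaira–Spencer map of the full family is onto at a point $(R_0,w)$ where $\Gamma=\Gamma_w$ is smooth. We work over $\mathbb C[\varepsilon]$ with $\varepsilon^2=0$, and write $E=E(R_0)$.

*Step 1: tangent vectors.* Let $u,v$ be polynomials without constant term, of degree at most $g$. Let $m$ be the larger of their degrees, with $m=0$ if both vanish. Put
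$$G=t\,u(\partial)+\zeta(t)v(\partial),\qquad G_\omega=\omega u(\partial)+\eta_\omega v(\partial).$$
Translation of $t$ by $\omega$ adds $G_\omega$ to $G$.

The coefficients of $[G,\wp]$ are combinations of $t\wp^{(r)}$ and $\zeta\wp^{(r)}$ with $r\ge1$. Integration by parts turns their residues at $0$ into residues of elliptic functions with a single pole, so these residues vanish. Hence there is a unique $\xi\in[G,\wp]+E$ whose coefficients are holomorphic and zero at $t=0$. Its order is at most $m-1\le3$.

Translation by $\omega$ adds $[G_\omega,\wp]$ to both $\xi$ and $\xi^\tau$. So $\xi-\xi^\tau$ is periodic without poles, and has constant coefficients. It is then both even and odd under $\tau$, so $\xi^\tau=\xi$. In particular the coefficient of $\partial^3$ in $\xi$ is even, hence $O(t^2)$. Therefore $\deg\xi\le1$ and $\nu(\xi)\le11$. This is where we use $g\le4$.

Both $\partial$ and $X_\varepsilon=\wp+\varepsilon\xi$ lie in the algebra
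$$E_\varepsilon=(1+\varepsilon G)\,E[\varepsilon]\,(1-\varepsilon G).$$
Consequently
$$[\partial,X_\varepsilon]^2-4X_\varepsilon^3+g_2X_\varepsilon+g_3=\varepsilon\dot R,\qquad \dot R\in E_5^+ .$$
By Lemma 4, $X_\varepsilon$ is the solution for $R_0+\varepsilon\dot R$, and the corresponding algebra is $E_\varepsilon$.

Varying $w$ as well gives a linear Kodaira–Spencer map
$$\{(u,v,\dot w)\}=\mathbb C^{3g}\longrightarrow H^1(\Gamma,T_\Gamma(-p))=\mathbb C^{3g-2}.$$
We show that its kernel has dimension at most two.

*Step 2: perturbing the eigenfunction.* Let $(u,v,\dot w)$ be in the kernel, and let $O_\varepsilon$ be the deformed commutative algebra. There is a filtered isomorphism $O^\tau[\varepsilon]\to O_\varepsilon^\tau$, which we write as $a\mapsto a+\varepsilon\dot a$.

Fix a monic $a$ of degree $n>0$. A word of degree $\le n$ involving $X$ or $Y$ contains at most $n-2$ factors $H$. So the order of $\dot a$ in $\partial$ satisfies
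$$\operatorname{ord}\dot a\le\max(n,\ n+m-3).\tag{7}$$
If $m\le1$, the coefficient of $\partial^n$ in $\dot a$ is constant.

By (6), choose $\tilde\psi\in G\psi+M_{\alpha,k}$ with at most a simple pole at $0$. Since $M_{\alpha,k}=e^{kt}M_{\alpha,0}$, we can take it locally holomorphic in $\alpha$ and polynomial in $k$. In the $E_\varepsilon$-module $(1+\varepsilon G)M_{\alpha,k}[\varepsilon]$, the elements with at most a simple pole at $0$ are the multiples of $\psi_\varepsilon=\psi+\varepsilon\tilde\psi$. This persists under base change, since (6) splits locally in the parameters.

As in Lemma 7, $\psi_\varepsilon$ is therefore a common eigenfunction of $O_\varepsilon^\tau$ on the curve
$$\langle w+\varepsilon\dot w,\psi_\varepsilon\rangle=0\tag{8}$$
in $(S\setminus J)\times\operatorname{Spec}\mathbb C[\varepsilon]$. The eigenvalues map this curve to $\operatorname{Spec}O_\varepsilon^\tau$. This is a map of flat deformations and an isomorphism modulo $\varepsilon$, so it is an isomorphism.

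Our trivialization thus gives holomorphic functions $\dot\alpha,\dot k$ on $\Gamma\setminus p$ with two properties. The point $(\alpha+\varepsilon\dot\alpha,k+\varepsilon\dot k)$ satisfies (8). At that point $a+\varepsilon\dot a$ has the unperturbed eigenvalue $\lambda_a=a\psi/\psi$.

These are two generically independent linear equations for $\dot\alpha,\dot k$, with coefficients meromorphic at $p$. Hence $\dot\alpha$ and $\dot k$ are meromorphic at $p$.

Write $\psi_\varepsilon(t;\alpha+\varepsilon\dot\alpha,k+\varepsilon\dot k)=\psi(1+\varepsilon\chi)$. Then
$$(a-\lambda_a)(\psi\chi)=-\dot a\psi,\tag{9}$$
$$\chi(t+\omega)-\chi(t)=G_\omega\psi/\psi+\omega\dot k-\eta_\omega\dot\alpha.\tag{10}$$

*Step 3: comparing poles.* Expand $\chi=\sum_{j\le j_0}\chi_j(t)k^j$ at $p$, for $t\notin\Lambda$. If $j$ is the largest index with $\chi_j'\neq0$, the left side of (9), divided by $\psi$, begins with $n\chi_j'k^{n-1+j}$. By (7), $\chi_j$ is constant for $j>\max(1,m-2)$. If $m\le1$, then $\chi_1'$ is also a constant $c$.

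Suppose $m\ge2$. By Legendre's relation, some $G_\omega$ has order $m$. Then (10) shows that $\omega\dot k-\eta_\omega\dot\alpha$ has a pole of order exactly $m$. This is impossible, since $1,\dots,g$ are gaps.

So $u=u_1\partial$ and $v=v_1\partial$. Now (10) shows that $\dot\alpha,\dot k$ have at most simple poles, so they are constant. The coefficient of $k$ in (10) gives $c\omega=u_1\omega+v_1\eta_\omega$ for all $\omega$. Hence $v_1=0$.

Suppose also that $u_1=0$. We may then take $\tilde\psi=0$, and (8) gives
$$\dot\alpha\,\partial_\alpha F_w+\dot k\,\partial_kF_w+F_{\dot w}=0\quad\text{on }\Gamma .$$
At $p$, the function $\partial_\alpha F_w$ has a pole of order $g$, and the other two have smaller poles. So $\dot\alpha=0$. What remains has degree less than $g$ in $k$ and vanishes on $\Gamma$, so it vanishes identically. This confines $\dot w$ to a line.

The kernel therefore has dimension at most two, and the Kodaira–Spencer map is onto. ∎

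## 7. Embedding the larger family in $A_1$

**Proposition 10.** If $r_{05}=4$, then $E(R)$ embeds in $A_1$.

These algebras deform the $E_8$ surface singularity, as do the algebras of Crawley-Boevey and Holland [CH]. We construct the embedding directly.

*Proof. Step 1: operators on $\mathbb P^1$.* Let $q$ satisfy $[q,x]=\hbar$, so that $q=\partial_x$ when $\hbar=1$. At the points $a=0,1,\infty$, use respectively
$$y=x,\ \ x-1,\ \ 1/x,\qquad\quad \vartheta=xq,\ \ (x-1)q,\ \ -xq .$$
Let $b_a(\vartheta)=\prod_j(\vartheta-\lambda_{a,j})$ have degrees $2,3,5$, with $\lambda_{0,1}=\lambda_{1,1}=0$. Treat $\hbar$ and the eight remaining roots $\lambda$ as variables.

Let $\mathcal A$ consist of the operators, with rational coefficients regular off these three points, whose expansions $\sum_ry^{-r}\varphi_r(\vartheta)$ at each point satisfy
$$b_a(\vartheta)\,b_a(\vartheta-\hbar)\cdots b_a(\vartheta-(r-1)\hbar)\ \big|\ \varphi_r(\vartheta)\qquad(r\ge1).\tag{11}$$
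Locally, (11) defines the algebra generated by functions, $\vartheta$ and $y^{-1}b_a(\vartheta)$. These generators have no poles at $0$ or $1$. So the elements of $\mathcal A$ have polynomial coefficients.

Filter the corresponding sheaf by order in $q$. Its graded pieces are line bundles on $\mathbb P^1$ of degrees
$$d_n=-n+\lfloor n/2\rfloor+\lfloor n/3\rfloor+\lfloor n/5\rfloor\ge-1 .$$
They have no $H^1$, so every global symbol lifts to $\mathcal A$. Three such symbols are
$$\bar H=x^3(x-1)^4q^6,\quad \bar X=x^5(x-1)^7q^{10},\quad \bar Y=2x^8(x-1)^{10}q^{15}.$$
They satisfy
$$\{\bar H,\bar X\}=\bar Y,\qquad\{\bar H,\bar Y\}=6\bar X^2,\qquad\bar Y^2=4\bar X^3+4\bar H^5 .$$
The monomials $\bar X^i\bar Y^e\bar H^j$ with $e\le1$ are linearly independent, and exactly $d_n+1$ of them have order $n$. So they form a basis of the symbols.

Grade $\mathcal A$ by giving $q,\hbar,\lambda$ weight one and $x$ weight zero. Choose homogeneous lifts $H_0,X_0$ of $\bar H,\bar X$. With new variables $\mu_i$ of weight $i$, set
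$$H=H_0+\mu_6,\qquad X=X_0+\mu_4H_0+\mu_{10},\qquad Y=[H,X]/\hbar .$$
The elements $X^i\circ H^j$ and $Y\circ(X^i\circ H^j)$ form a basis over the parameter ring. Hence
$$Y^2=4X^3+R+Y\circ Z,$$
where $Z$ is a combination of the $X^i\circ H^j$ of order at most $15$, and $R$ has the form of §2. We have $r_{05}=4$. The other eleven $r_{ij}$ are homogeneous polynomials in $(\hbar,\lambda,\mu)$ of positive weights $30-10i-6j$.

*Step 2: at $\hbar=1$ and any $(\lambda,\mu)$, the relations (2) hold in $\mathcal A$.* Take $P,Q$ from $E(R)$, and consider the elements
$$\Delta_1=[H,Y]-P,\qquad\Delta_2=[Y,X]-Q,\qquad\Delta_3=Y\circ Z$$
of $\mathcal A$. Suppose they are not all zero. Choose the largest $d\ge0$ such that their orders are at most $20-d$, $24-d$ and $30-d$.

Give the free generators $H,X,Y$ weights $6,10,15$. On words in $H,X$, let $d_1$ be the derivation $H\mapsto0$, $X\mapsto Y$, and let $d_2$ be the derivation $H\mapsto Y$, $X\mapsto0$. The formal expressions
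$$f_1=2Y\circ P-d_1(4X^3+R),\qquad f_2=2Y\circ Q-d_2R$$
have weights at most $35$ and $39$. They vanish in $E(R)$, so ordering them by the relations (2) gives zero.

Both expressions are linear in $Y$, and the correction terms in the commutation relations lower the weight. So the relation for $Y^2$ is used only in weights at most $34$ and $38$, respectively. Performing the same reductions in $\mathcal A$ shows that $f_1$ and $f_2$ have orders at most $34-d$ and $38-d$ there.

Taking commutators of the relation for $Y^2$ in $\mathcal A$ gives
$$2Y\circ\Delta_1-[H,\Delta_3]=-f_1,\qquad 2Y\circ\Delta_2-[\Delta_3,X]=-f_2 .$$
Let $\bar Z\in\mathbb C[\bar H,\bar X]$ be the symbol of $Z$ in order $15-d$. The first identity, taken in order $35-d$ and modulo $\bar Y$, gives $\bar X^2\bar Z=0$ in the domain $\mathbb C[\bar H,\bar X]/(\bar X^3+\bar H^5)$. Since $\bar Z$ has weight below $30$, it is zero.

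The two identities now show that the symbols of $\Delta_1$ and $\Delta_2$ in orders $20-d$ and $24-d$ vanish too. This contradicts the choice of $d$.

So (2) holds. The resulting homomorphism $E(R)\to A_1$ sends a basis to linearly independent elements, and is an embedding. By homogeneity, $Z=0$ for all $\hbar$.

*Step 3: every $R$ with $r_{05}=4$ occurs.* Consider the weighted homogeneous map
$$\mathbb C^{12}\to\mathbb C^{12},\qquad(\hbar,\lambda,\mu)\mapsto\big(\hbar,(r_{ij})_{(i,j)\ne(0,5)}\big).$$
It suffices to show that its zero fibre is $\{0\}$, for then the map is finite and hence onto.

At a point of that fibre, $H,X,Y\in\mathbb C[x,q]$ satisfy $Y^2=4X^3+4H^5$. Regard $\phi=X^3/H^5$ as a rational function of $q$ over $\overline{\mathbb C(x)}$. Its value at infinity is $x-1$.

At a common root of $Y,X,H$, with multiplicities $a,b,c$, put $\ell=\min(3b,5c)\le2a$. Then $a+b+c\ge31\ell/30$, so $a+b+c-1\ge\ell$. Summing over the common roots,
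$$\#\phi^{-1}\{0,-1,\infty\}\le31-\sum\ell=\deg\phi+1 .$$
For nonconstant $\phi$, Riemann–Hurwitz requires at least $\deg\phi+2$ points. So $\phi$ is constant, which gives $X^3=(x-1)H^5$ and $Y^2=4xH^5$. Hence, for some $r\in\mathbb C(x)$,
$$H=x^3(x-1)^4(q-r)^6,\qquad X=x^5(x-1)^7(q-r)^{10}.$$

Since $H$ is a polynomial, so is $r$. Condition (11) at infinity gives $H|_{q=0}=O(x)$, so $r=0$. Now (11) forces each $b_a$ to divide $\vartheta^6$, so $\lambda=0$. By homogeneity $H_0=\bar H$ and $X_0=\bar X$ at this point, and therefore $\mu=0$. ∎

**Proof of Theorem 3.** Existence follows from Propositions 9 and 10. Moreover, the parameters $(\lambda,\mu,w)\in\mathbb C^{8+3+g}$ dominate $M_{g,1}$. A general fibre has dimension at least $13-2g\ge5$.

Put $n=g+1$ and let $L=L_n\in A_1$. By (11) at infinity, $L$ is a combination of monomials $x^i\partial_x^j$ with $j\le6n$ and $i-j\le n$. Its leading coefficient is $(x^3(x-1)^4)^n$.

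Suppose an automorphism $\phi$ of $A_1$ carries one of our subalgebras onto another. It preserves pole orders at infinity, so $\phi(L)=cL'+c'$, where $L'$ is the corresponding element of the second subalgebra. Comparing total degrees gives
$$7n\deg\phi(x)+6n\deg\phi(\partial_x)=13n ,$$
so $\phi$ is affine. The top monomial $x^{7n}\partial_x^{6n}$ forces its linear part to be diagonal. The leading coefficient forces $\phi(x)=x$. The bound $i-j\le n$ then forces $\phi(\partial_x)=\partial_x$. So distinct subalgebras in our family lie in distinct orbits.

A given subalgebra allows only finitely many $\lambda$, by (11) applied to $L$. For each $(\lambda,\mu)$ it allows at most one $w$, since $Lt$ spans $W/V$. Thus finitely many subalgebras cannot account for a fibre of dimension greater than three. There are therefore infinitely many orbits. ∎
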